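# A SHORT PROOF OF THE HALL–VIAL THEOREM ON EXTREMA OF EMPIRICAL PRINCIPAL COMPONENT FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Hall and Vial showed that an empirical principal component function reproduces each extremum of the true function, however flat, but turns a shoulder into a pair of spurious extrema about half the time. They also found the limit laws of the locations. We give a short proof, in which the number of extrema is read from the signs of the empirical slope at three points. One linear identity reduces the slope at the middle point to a sample mean, so the only limit theorem needed is the scalar central limit theorem. Four moments suffice. The original statement asserts that a certain variance is positive, which does not follow from its hypotheses. We compute this variance and show that the theorem holds exactly when it is positive.

**1. Introduction.** Principal component functions are often interpreted through their peaks and troughs, so one wants to know which of those seen in a sample are real. Let $\psi$ be a principal component function that behaves like $\psi(u_0)+A(u-u_0)^r$ near a critical point $u_0$, and let $\widehat\psi$ be its estimator from $n$ curves. Theorem 2.1 of Hall and Vial [7] says that, in large samples, $\widehat\psi$ has one extremum near $u_0$ if $r$ is even. If $r$ is odd it has none or two, with equal probabilities. The extrema lie at distance of order $h=n^{-1/\{2(r-1)\}}$ from $u_0$.

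The proof in [7] uses two large-deviation bounds for derivatives of $\widehat\psi-\psi$, one of them involving a Hölder modulus. It expands the critical points, and the second derivative at those points, with polynomially small remainders. It then derives a joint limit law for $\widehat\psi'(u_0)$ and $\widehat\psi''(u_0)$ by truncating an eigenfunction series and taking an iterated limit.

Less is needed. We use only that $\widehat\psi-\psi$ is of order $n^{-1/2}$ in $C^2$, and that $n^{1/2}\widehat\psi'(u_0)$ is asymptotically normal. The second fact follows on applying one linear functional to the eigenvalue equation. Together the two facts show that $\widehat\psi'$ vanishes at most once on each side of $u_0$. Its signs at $u_0$ and at the two ends of a fixed neighborhood then settle the even and odd cases together. There is no series to truncate, no modulus bound for the error and no limit law for $\widehat\psi''$.

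One correction is unavoidable. The theorem in [7] asserts that a limiting variance $\sigma^2$ is positive, and its proof relies on this, but the hypotheses allow $\sigma=0$. We prove all the conclusions when $\sigma>0$, and show that they cannot all hold when $\sigma=0$. Thus every case in which the original statement is true is covered, under weaker assumptions.

Several ingredients come from earlier work. Differentiating the eigenvalue equation, and examining the sign of $\widehat\psi''$ at the zeros of $\widehat\psi'$, are both ideas from [7]. First-order perturbation theory for functional principal components goes back to Dauxois, Pousse and Romain [5]; see also Bosq [2] and Kokoszka and Reimherr [10]. Our functional is a dual form of that theory. Passing from $L^2$ bounds to uniform bounds through the eigenvalue equation appears in Li and Hsing [11]. Holzmann and Wilk [8] do this under four moments, and obtain uniform limit laws from a functional central limit theorem and the delta method. Lemma 4.1 below is a standard chaining bound, in the tradition of Dudley [6] and Jain and Marcus [9], and we include its proof. For the stability of nondegenerate critical points under $C^2$ convergence, which is the case $r=2$, see Maullin-Sapey and Davenport [12]. Shoulders in density estimation are studied by Cheng and Hall [4].

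## 2. Number and location of empirical extrema.

2.1. *Assumptions and main result.* Let $X,X_1,X_2,\ldots$ be independent and identically distributed random functions on $\mathcal I=[a,b]$, with two continuous derivatives. Assume that, for some $\eta\in(0,1]$,

$$
E(B^4)<\infty,\qquad\text{where}\quad B=\sum_{s=0}^2|X^{(s)}(a)|+\sup_{u\ne v}\frac{|X''(u)-X''(v)|}{|u-v|^\eta}.\tag{2.1}
$$

Put $Y=X-EX$, $Y_i=X_i-EX$, and

$$
K(u,v)=E\{Y(u)Y(v)\},\qquad \widehat K(u,v)=\frac1n\sum_{i=1}^nY_i(u)Y_i(v)-\bar Y(u)\bar Y(v).
$$

Bars denote sample means, so $\widehat K$ is the usual sample covariance. We identify a kernel with its integral operator on $L^2=L^2(\mathcal I)$, whose inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The norm on $C^2$ is $\|f\|_{C^2}=\max_{s\le2}\|f^{(s)}\|_\infty$. Condition (2.1) permits two differentiations under the expectation, so $K$ maps $L^2$ boundedly into $C^2$.

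Let $(\theta_k,\psi_k)$ and $(\hat\theta_k,\widehat\psi_k)$ be the eigenvalues, in decreasing order, and orthonormal eigenfunctions of $K$ and $\widehat K$, with signs chosen so that $\langle\widehat\psi_k,\psi_k\rangle\ge0$. Assume that

$$
\theta_1>\cdots>\theta_{j+1}.\tag{2.2}
$$

For $k\le j$ we then have $\theta_k>0$ and $\psi_k=K\psi_k/\theta_k\in C^2$. Assume finally that, for $k\le j$, the function $\psi_k'$ has finitely many zeros $u_{k1}<\cdots<u_{kq_k}$, all interior to $\mathcal I$, and that

$$
\psi_k''(u)\sim r_{k\ell}(r_{k\ell}-1)A_{k\ell}(u-u_{k\ell})^{r_{k\ell}-2}\quad\text{as }u\to u_{k\ell},\tag{2.3}
$$

where $A_{k\ell}\neq0$ and $r_{k\ell}\ge2$ is an integer. These conditions follow from those of [7], where (2.1) is required with a sufficiently large exponent in place of 4, and (2.3) with a rate.

Fix $k\le j$ and drop it from the notation. Let $\varepsilon>0$ be at most half the smallest gap between consecutive points of $a,u_{k1},\ldots,u_{kq_k},b$. For a critical point $u_0=u_{k\ell}$, write $r=r_{k\ell}$, $A=A_{k\ell}$, $\mathcal J=[u_0-\varepsilon,u_0+\varepsilon]$ and $h=n^{-1/\{2(r-1)\}}$.

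To define the limiting variance, put $g=E\{Y'(u_0)Y\}$, so that $(Kf)'(u_0)=\langle g,f\rangle$ for all $f\in L^2$. In particular, $\langle g,\psi\rangle=\theta\psi'(u_0)=0$. As $\theta$ is a simple positive eigenvalue of the compact self-adjoint operator $K$, the operator $\theta-K$ has a bounded inverse on the orthogonal complement of $\psi$. Hence there is a unique $w\perp\psi$ with $(\theta-K)w=g$. Define

$$
\Lambda f=f'(u_0)+\langle w,f\rangle,\qquad \xi=\langle Y,\psi\rangle,\qquad V=\frac{\xi\,\Lambda Y}{\theta},\qquad \sigma^2=\frac{E(V^2)}{(rA)^2}.\tag{2.4}
$$

By (2.1), $\sigma<\infty$. Let $N$ have the $\mathrm N(0,\sigma^2)$ distribution.

THEOREM 2.1. *Assume (2.1)–(2.3).*

(a) *With probability tending to 1, $\widehat\psi'$ has no zero at distance $\varepsilon$ or more from all the critical points of $\psi$.*

*If $\sigma>0$, then (b)–(f) hold.*

(b) *For even $r$, with probability tending to 1, $\widehat\psi'$ has exactly one zero $\hat u$ in $\mathcal J$. It is a local maximum of $\widehat\psi$ if $A<0$ and a local minimum if $A>0$. In particular, there is no horizontal point of inflection in $\mathcal J$.*

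(c) *For odd $r$, with probability tending to 1, $\widehat\psi'$ has at most two zeros in $\mathcal J$.*

(d) *For odd $r$, the probability that $\widehat\psi'$ has no zero in $\mathcal J$ tends to $\frac12$. So does the probability that it has exactly two, $\hat u^-<\hat u^+$, one a local maximum and the other a local minimum of $\widehat\psi$.*

(e) *For even $r$, $(\hat u-u_0)/h\to N^{1/(r-1)}$ in distribution.*

(f) *For odd $r$, conditionally on there being two extrema in $\mathcal J$,*

$$
h^{-1}(\hat u^+-u_0,\ \hat u^--u_0)\to\big(|N|^{1/(r-1)},\,-|N|^{1/(r-1)}\big)\quad\text{in distribution.}
$$

(g) *If instead $\sigma=0$, then all zeros of $\widehat\psi'$ in $\mathcal J$ lie within $o_p(h)$ of $u_0$.*

There are finitely many pairs $(k,\ell)$, so the events in (a)–(c) occur for all of them simultaneously with probability tending to 1. Parts (a)–(f) are those of Theorem 2.1 in [7], with two evident misprints corrected: the sign of $\varepsilon$ in the last interval of (a), and the second coordinate in (f).

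2.2. *The role of the variance.* Part (g) shows that $\sigma>0$ is necessary. When $\sigma=0$, no normal limit with positive variance is possible in (e), or in (d) and (f) taken together.

The condition is easy to check. We have $E\{(\Lambda Y)Y\}=g+Kw=\theta w$, so $\Lambda Y=0$ almost surely forces $w=0$, and hence $Y'(u_0)=0$ almost surely. The converse is clear. Therefore, if $P(\xi=0)=0$, as it is for Gaussian $X$, then $\sigma>0$ *if and only if* $\operatorname{var}X'(u_0)>0$.

Even (b) can fail when $\sigma=0$. On $[-1,1]$, let $\psi_1$ and $\psi_2$ be the positive multiples of $u^4$ and $u^2-\frac57$ that have unit norm. They are orthogonal. Let $X=2\zeta_1\psi_1+\zeta_2\psi_2$, with $\zeta_1,\zeta_2$ independent standard normal. All the hypotheses printed in [7] hold with $j=1$. Here $\widehat\psi_1=\alpha\psi_1+\beta\psi_2$, where $(\alpha,\beta)\to(1,0)$ in probability and $\beta\neq0$ almost surely. Reversing the sign of $\zeta_2$ shows that $\beta$ is symmetrically distributed. Since $\widehat\psi_1'(u)=u(c_1\alpha u^2+c_2\beta)$ with constants $c_1,c_2>0$, there are three extrema near 0 with probability tending to $\frac12$.

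**3. Extrema under resampling.** The same proof gives Theorem 3.1 of [7], without its requirement that the resample size grow polynomially. Draw $m\le n$ curves with replacement from the sample $\mathcal X=\{X_1,\ldots,X_n\}$, and let $\widehat\psi^*$ be the resulting version of $\widehat\psi$. Let $\hat p^{(\nu)}$ be the probability, given $\mathcal X$, that $(\widehat\psi^*)'$ has exactly $\nu$ zeros in $\mathcal J$. Write $\Phi$ for the standard normal distribution function and $N_0$ for a standard normal variable.

THEOREM 3.1. *Assume (2.1)–(2.3), and that $m\to\infty$ and $m/n\to\rho\in[0,1]$. Then the conditional probability that $\widehat\psi^*$ has the property in Theorem 2.1(a) tends to 1 in probability. If $\sigma>0$ and $r$ is even, the same is true of the property in (b). If $\sigma>0$ and $r$ is odd, then*

$$
(\hat p^{(0)},\hat p^{(2)})\to\big(\Phi(\rho^{1/2}N_0),\,1-\Phi(\rho^{1/2}N_0)\big)\quad\text{in distribution.}
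$$

## 4. Technical arguments.

4.1. *Proof of Theorem* 2.1. We first bound the error in the covariance, then pass to the eigenfunction, and finally count zeros. Throughout, $C$ denotes a constant depending only on $\mathcal I$ and $\eta$.

LEMMA 4.1. *Let $W,W_1,\ldots,W_n$ be independent and identically distributed random functions on $\mathcal I^2$. Suppose that, for a random variable $M$ and all $t,t'$, we have $|W(t)|\le M$ and $|W(t)-W(t')|\le M|t-t'|^\eta$. Then $E\|\bar W-EW\|_\infty\le C\{E(M^2)/n\}^{1/2}$.*

PROOF. For independent copies $U_1,\ldots,U_n$ of a random vector $U\in\mathbb R^d$,

$$
E|\bar U-EU|_\infty\le\{8\log(2d)\,E(|U|_\infty^2)/n\}^{1/2}.\tag{4.1}
$$

Indeed, the left side is at most $2n^{-1}E|\sum_i s_iU_i|_\infty$, where the $s_i$ are independent random signs ([13], Lemma 2.3.1). Given the $U_i$, each coordinate of this sum is sub-Gaussian with variance factor $v=\sum_i|U_i|_\infty^2$. The largest absolute coordinate therefore has conditional mean at most $\{2v\log(2d)\}^{1/2}$ ([3], Section 2.5). Jensen's inequality gives (4.1).

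Rescale so that $\mathcal I=[0,1]$, and use the maximum norm on $\mathcal I^2$. Let $t_q$ be obtained by rounding the coordinates of $t$ down to multiples of $2^{-q}$. Then

$$
W(t)=W(t_0)+\sum_{q\ge1}\{W(t_q)-W(t_{q-1})\}.
$$

For $q\ge0$, the $q$th term is bounded by $2^{-q\eta}M$. It depends on $t$ only through $t_q$, which takes at most $4^{q+1}$ values. Apply (4.1) to each term and add. This proves the lemma, because $\sum_q2^{-q\eta}(2q+3)^{1/2}<\infty$. □

For $s\le2$, the supremum and the $\eta$-Hölder constant of $Y^{(s)}$ are at most $C(B+EB)$. By (2.1), the lemma therefore applies to $W(u,v)=Y^{(s)}(u)Y(v)$ and to $W(u,v)=Y^{(s)}(u)$. With $G=\widehat K-K$, we obtain

$$
\max_{s\le2}\|\partial_u^sG\|_\infty=O_p(n^{-1/2}).\tag{4.2}
$$

In particular, $G$ has norm $O_p(n^{-1/2})$ as an operator from $L^2$ to $C^2$.

LEMMA 4.2. *Put $e=\widehat\psi-\psi$, and let $V_i$ be the value of $V$ when $X=X_i$. Then $EV=0$,*

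$$
\|e\|_{C^2}=O_p(n^{-1/2})\qquad\text{and}\qquad\widehat\psi'(u_0)=\bar V+O_p(n^{-1}).
$$

PROOF. By Weyl's inequality ([2], Lemma 4.2), $|\hat\theta-\theta|$ is at most the norm of $G$ on $L^2$, and so is $O_p(n^{-1/2})$. We may thus work on the event $\hat\theta>0$, where $\widehat\psi\in C^2$. The two eigenvalue equations give

$$
(\theta-K)e=G\widehat\psi-(\hat\theta-\theta)\widehat\psi.\tag{4.3}
$$

The right side is $O_p(n^{-1/2})$ in $L^2$. Hence so is the component $e^\perp$ of $e$ orthogonal to $\psi$. With $c=\langle\widehat\psi,\psi\rangle\in[0,1]$,

$$
\|e\|^2=2(1-c)\le2(1-c^2)=2\|e^\perp\|^2=O_p(n^{-1}).
$$

Now rewrite (4.3) as $\hat\theta e=Ke+G\widehat\psi-(\hat\theta-\theta)\psi$. Each term on the right is $O_p(n^{-1/2})$ in $C^2$, which proves the bound on $\|e\|_{C^2}$.

The functional $\Lambda$ is bounded on $C^2$ and satisfies $\Lambda\psi=0$. By the choice of $w$, for every $f\in C^2$,

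$$
\Lambda\{(\theta-K)f\}=\theta f'(u_0)-\langle g,f\rangle+\langle(\theta-K)w,f\rangle=\theta f'(u_0).
$$

Applying $\Lambda$ to (4.3), and using $e'(u_0)=\widehat\psi'(u_0)$, we get the exact identity

$$
\theta\,\widehat\psi'(u_0)=\Lambda(G\psi)+\Lambda(Ge)-(\hat\theta-\theta)\Lambda e.
$$

The last two terms are $O_p(n^{-1})$. Also $\theta EV=\Lambda(K\psi)=\theta\Lambda\psi=0$, and so

$$
\Lambda(G\psi)=\Lambda(\widehat K\psi)=\theta\bar V-\langle\bar Y,\psi\rangle\,\Lambda\bar Y=\theta\bar V+O_p(n^{-1}).\qquad\square
$$

PROOF OF THEOREM 2.1. For any $\delta>0$, the function $|\psi'|$ is bounded away from zero outside the open $\delta$-neighborhoods of its zeros. Since $\|e'\|_\infty\to0$ in probability, $\widehat\psi'$ has the same sign as $\psi'$ throughout that set, with probability tending to 1. Taking $\delta=\varepsilon$ proves (a).

*Locating the zeros.* Translate so that $u_0=0$. Assume $A>0$, changing the signs of $\psi$ and $\widehat\psi$ if necessary. By Lemma 4.2 and the central limit theorem,

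$$
N_n\equiv-n^{1/2}\widehat\psi'(0)/(rA)\to N\quad\text{in distribution.}
$$

Let $\mathcal S$ be the set of zeros of $\widehat\psi'$ in $\mathcal J$. The remainders below are uniform in $u\in\mathcal S$, and statements about them are vacuous if $\mathcal S$ is empty. As $\delta$ above was arbitrary, $u=o_p(1)$. The mean value theorem therefore gives

$$
-\psi'(u)=e'(u)=e'(0)+O(|u|\,\|e''\|_\infty)=\widehat\psi'(0)+o_p(n^{-1/2}).
$$

Integrating (2.3) shows that $\psi'(u)=rAu^{r-1}\{1+o_p(1)\}$. Since $h^{r-1}=n^{-1/2}$ and $N_n=O_p(1)$, it follows that

$$
(u/h)^{r-1}=N_n+o_p(1).\tag{4.4}
$$

If $\sigma=0$, then $N_n=o_p(1)$ and this proves (g).

*Counting the zeros.* From now on let $\sigma>0$. Then $N$ has no atom at 0, so $N_n\ne0$ with probability tending to 1, and (4.4) gives $h/|u|=O_p(1)$. Consequently $e''(u)=O_p(h^{r-1})=o_p(|u|^{r-2})$, and by (2.3),

$$
\widehat\psi''(u)=r(r-1)Au^{r-2}\{1+o_p(1)\}.\tag{4.5}
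$$

Thus, with probability tending to 1:

(i) at every $u\in\mathcal S$, $\widehat\psi''(u)$ is nonzero and has the sign of $u^{r-2}$;

(ii) the signs of $\widehat\psi'$ at $-\varepsilon$, $0$ and $\varepsilon$ are those of $(-1)^{r-1}$, $-N_n\neq0$ and $+1$, respectively.

We work on this event. By (i), the zeros of $\widehat\psi'$ in $[0,\varepsilon]$ are isolated, and $\widehat\psi'$ crosses each of them in the same direction. Consecutive zeros would be crossed in opposite directions, so there is at most one. There is one exactly when the signs at the two endpoints differ. The same holds on $[-\varepsilon,0]$.

If $r$ is even, the outer signs in (ii) differ. Whatever the middle sign, exactly one half of $\mathcal J$ contains a zero, and by (i) that zero is a local minimum. This proves (b).

If $r$ is odd, both outer signs are positive. There is no zero when $N_n<0$. When $N_n>0$ there is one in each half, and by (i) the left one is a local maximum and the right one a local minimum. Since $P(N_n>0)\to\frac12$, this proves (c) and (d).

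*Limit laws.* Take roots in (4.4). For even $r$ we get $\hat u/h=N_n^{1/(r-1)}+o_p(1)$, which gives (e). For odd $r$ we get $\hat u^\pm/h=\pm|N_n|^{1/(r-1)}+o_p(1)$. The event that there are two extrema differs from $\{N_n>0\}$ by an event of probability tending to 0, and conditionally on $N_n>0$ the law of $N_n$ converges to that of $|N|$. This gives (f). □

4.2. *Proof of Theorem* 3.1. We work under the joint law of the sample and the resample. Apply Lemma 4.1 conditionally on $\mathcal X$, take expectations, and add the bound for the original sample. This shows that the resample means of the functions $W$ used for (4.2) are uniformly within $O_p(m^{-1/2})$ of $EW$. The proof of Lemma 4.2 now yields

$$
\|\widehat\psi^*-\psi\|_{C^2}=O_p(m^{-1/2}),\qquad(\widehat\psi^*)'(u_0)=\bar V^*+O_p(m^{-1}),
$$

where $\bar V^*$ is the resample mean of the $V_i$. The first bound gives the property in (a), with joint probability tending to 1.

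Let $\sigma>0$. By Theorem 2.1 of Bickel and Freedman [1], almost surely the conditional law of $m^{1/2}(\bar V^*-\bar V)$ converges to $\mathrm N(0,EV^2)$ as $m,n\to\infty$. Also $m^{1/2}\bar V\to\mathrm N(0,\rho EV^2)$ in distribution. Hence $N^*=-m^{1/2}(\widehat\psi^*)'(u_0)/(rA)$ is asymptotically $\mathrm N\{0,(1+\rho)\sigma^2\}$, and

$$
P(N^*<0\mid\mathcal X)=\Phi\{m^{1/2}\bar V/(rA\sigma)\}+o_p(1)\to\Phi(\rho^{1/2}N_0)\quad\text{in distribution.}
$$

The count in Section 4.1 used only the $C^2$ bound and a nondegenerate normal limit for $N_n$. It therefore applies with $m$ and $N^*$ in place of $n$ and $N_n$. With joint probability tending to 1, the property in (b) holds for even $r$, while for odd $r$ there are no zeros or two according as $N^*<0$ or $N^*>0$. By Markov's inequality, the exceptional events have conditional probability $o_p(1)$, and the theorem follows. □
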